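\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}

\title{Holomorphic Vector Bundles on the Six-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
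The six-sphere is now known to carry complex structures for which it is fibred over the projective line by complex tori of varying moduli. For any such structure, we solve the existence problem for holomorphic vector bundles: every topological complex vector bundle admits a holomorphic structure, which can be chosen stable for all Gauduchon metrics at once. In particular, the non-trivial rank-2 bundle, whose Chern classes all vanish, is holomorphic. It follows that every topological principal bundle with a complex Lie structure group is holomorphic as well.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic problem about a compact complex manifold is to decide which of its topological complex vector bundles admit holomorphic structures. For projective surfaces the answer goes back to Schwarzenberger \cite{Sch}. On $\PP^3$ every topological bundle is holomorphic, by Atiyah and Rees \cite{AR} in rank two and by Vogelaar \cite{Vog} in higher rank, and B\u anic\u a and Putinar \cite{BP} treated arbitrary projective threefolds. These constructions depend on ample line bundles and on a large supply of curves.

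Without projectivity, most of the known results concern surfaces. B\u anic\u a and Le Potier \cite{BL} found a numerical obstruction on non-algebraic surfaces, and the problem was later solved for primary Kodaira surfaces \cite{ABT} and in rank two for non-K\"ahler elliptic surfaces \cite{BM}. In higher dimensions holomorphic bundles can be very scarce, as Voisin's examples of complex tori show \cite{Voi02}.

The problem can now be posed for the six-sphere. A family of complex structures on $S^6$ was constructed in \cite{AC}, and Engel \cite{Eng} has given a self-contained proof; further families appear in \cite{LR,Via}. The threefolds of \cite{AC,Eng} map holomorphically onto $\PP^1$, and the smooth fibres are two-dimensional complex tori with non-constant periods. We call any complex threefold homeomorphic to $S^6$ with such a map a \emph{fibred six-sphere}.

Topologically, $S^6$ has two complex bundles of rank two. In each rank $r\geq 3$ it has one bundle for each even value $2k$ of $c_3$. The tangent bundle has $c_3=2$, so direct sums of $T_X$, $T_X^*$ and $\OO_X$ account for the bundles with $r\geq 3|k|$. The difficulty is to keep the rank fixed while $k$ varies, and to reach the non-trivial bundle of rank two, which no Chern class detects. To our knowledge neither question has been answered before. The projective methods do not apply, since every line bundle on $S^6$ is topologically trivial and every curve is null-homologous.

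In this paper, we answer both questions for every fibred six-sphere. Part of the argument works for any compact complex threefold $X$ with a map $f$ to a curve satisfying the following condition:
\begin{equation}\label{star}
\begin{gathered}
f \text{ is a torus fibration with non-constant periods, and}\\
H_2(F,\Z)\to H_2(X,\Z) \text{ is zero for a smooth fibre } F.
\end{gathered}\tag{$*$}
\end{equation}
A fibred six-sphere satisfies \eqref{star} automatically.

In section \ref{Prelim}, we express the topological type of a holomorphic bundle on $S^6$ through its cohomology. In rank two this uses the mod 2 invariant of Atiyah and Rees. We include proofs of the two properties of this invariant that we need, because our threefolds are not K\"ahler and their line bundles can have intermediate cohomology.

In section \ref{Special}, we find special fibres of $f$. No line bundle on $X$ is ample on a smooth fibre, but the variation of the periods forces a dense set of fibres to be abelian surfaces, and a dense set to contain elliptic curves. The method is M. Green's density argument for Noether--Lefschetz loci \cite[Section 5.3.4]{Voi03} (see also \cite{Ogu}). We refine it to control the degrees of the polarizations and the spin structures of the curves.

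In section \ref{Modifications}, we make elementary modifications along these fibres. Modifications along fibres are a standard tool on non-K\"ahler elliptic surfaces \cite{Mor,BM} (see also \cite[Section 3.2]{Bou}), where they change $c_2$. Under \eqref{star} they change $c_3$, and we obtain the following result.

\begin{theorem}\label{general}
Suppose that $f:X\to B$ satisfies \eqref{star}, and let $E$ be a holomorphic vector bundle of rank at least three on $X$. Then every topological bundle which is isomorphic to $E$ over the complement of a point admits a holomorphic structure.
\end{theorem}

We also compute the effect of modifications on the mod 2 invariant, and give a criterion for a modification of the trivial bundle to be stable. In section \ref{Applications}, these results combine to prove the main theorem.

\begin{theorem}\label{main}
Let $X$ be a fibred six-sphere. Then every topological complex vector bundle $\xi$ on $X$ admits a holomorphic structure with trivial determinant which is stable for every Gauduchon metric. If $\rank(\xi)\geq 2$, there are holomorphic families of arbitrarily large dimension consisting of pairwise non-isomorphic such structures.
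\end{theorem}

The rest of section \ref{Applications} gives consequences for Hermitian--Yang--Mills connections, for principal bundles, and for complex structures on fibre bundles over $S^6$. We make no claim about complex structures on $S^6$ which are not fibred in the above sense, and we close with some questions about them.

\section{Preliminaries}\label{Prelim}

\subsection{Torus Fibrations}\label{Fibrations}

\begin{definition}
A \emph{torus fibration} is a surjective holomorphic map $f:X\to B$ with connected fibres from a compact connected complex threefold to a compact Riemann surface, such that the fibre $F_t$ over each regular value $t$ is a complex torus.
\end{definition}

By a \emph{disc} we always mean a coordinate disc $D\subset B$ consisting of regular values. Over a disc the groups $H_1(F_t,\Z)$ are identified with a single lattice $\Lambda\cong\Z^4$. Then $F_t\cong \Lambda_\R/\Lambda$, with a linear complex structure $J_t$ depending smoothly on $t$. We write $H=\bigwedge^2\Lambda^*=H^2(F_t,\Z)$. The intersection form on $H$ is even and unimodular.

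The canonical bundle $K_X$ is trivial on each smooth fibre, so by Grauert's base change theorem it is trivial on $f^{-1}(D)$. A trivialization gives non-zero holomorphic $2$-forms on the fibres, and their classes $\sigma_t\in H_\C$ depend holomorphically on $t$. We say that $f$ has \emph{non-constant periods} if $t\mapsto[\sigma_t]\in\PP(H_\C)$ is non-constant on one disc. By analytic continuation it is then non-constant on every disc.

\begin{remark}
The threefolds of \cite{AC} and \cite[Theorem 4.1]{Eng} are fibred six-spheres. Indeed, their smooth fibres have period matrices
$$\begin{pmatrix}6\mu&\tau&1&0\\ \beta&\mu&0&1\end{pmatrix},$$
where $\tau$ is the period of an elliptic surface with non-constant $j$-invariant \cite[Sections 1.3 and 2]{Eng}. The coordinates of $\sigma_t$ are the $2\times2$ minors of this matrix, and these include $1$ and $\tau$. We use nothing else about the construction. In particular, the singular fibres play no role.
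\end{remark}

\subsection{Topological Bundles on the Six-Sphere}

In this subsection $X$ is any complex threefold homeomorphic to $S^6$. The exponential sequence gives $\Pic(X)\cong H^1(X,\OO_X)$, so every line bundle has a unique $r$-th root for each $r\geq1$. We write $\theta$ for the square root of $K_X$.

Topological bundles of rank $r$ on $X$ are classified by $\pi_5(U(r))$. This group is zero for $r=1$, is $\Z/2$ for $r=2$, and is $\Z$ for $r\geq3$, where it is detected by $c_3$. Since $H^2(X,\Z)=H^4(X,\Z)=0$, the Todd class of $X$ is $1$, and the Riemann--Roch theorem reads
\begin{equation}\label{RR}
\chi(X,E)=\tfrac12c_3(E).
\end{equation}
Thus in rank at least three, the topological type of a holomorphic bundle is determined by its Euler characteristic. For rank two we use the invariant of Atiyah and Rees \cite{AR}.

\begin{definition}
Let $E$ be a holomorphic bundle of rank two on $X$, and let $V$ be the unique twist of $E$ by a line bundle such that $\det V\cong K_X$. We set
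$$\alpha(E)=h^0(X,V)+h^1(X,V)\pmod 2.$$
\end{definition}

Fix an isomorphism $\bigwedge^2V\cong K_X$. It identifies $V^*\otimes K_X$ with $V$, so $h^i(V)=h^{3-i}(V)$ by Serre duality. It also defines a pairing $\int_X u\wedge v$ between $V$-valued forms of types $(0,i)$ and $(0,3-i)$. The pairing on $V$ is skew, so Stokes' theorem gives
\begin{equation}\label{skew}
\int_X\dbar u\wedge v=\int_X u\wedge\dbar v=-\int_X\dbar v\wedge u\qquad\text{for } u,v\in A^{0,1}(V).
\end{equation}

\begin{proposition}[Atiyah--Rees \cite{AR}]\label{invariance}
The invariant $\alpha(E)$ depends only on the topological type of $E$, and it vanishes if $E$ is topologically trivial.
\end{proposition}
\begin{proof}
Choose Hermitian metrics on $X$ and $V$, and define a complex bilinear form on $A^{0,1}(V)\oplus A^{0,3}(V)$ by
$$b(u,v)=\int_X\left(\dbar u_1\wedge v_1+\dbar^*u_3\wedge v_1-\dbar^*v_3\wedge u_1\right).$$
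It is skew by \eqref{skew}. The images of $\dbar$ and $\dbar^*$ are orthogonal, so $u$ lies in the kernel of $b$ exactly when $\dbar^*u_3=0$, $\dbar u_1=0$, and $u_1$ annihilates the image of $\dbar^*$ in $A^{0,2}(V)$. The first condition defines a space of dimension $h^3(V)$. The other two say that $u_1$ annihilates $\im\dbar\oplus\im\dbar^*$, so by the Hodge decomposition they define a space of dimension $h^2(V)$. Hence $\dim\ker b\equiv\alpha(E)$.

The first-order operator defining $b$ is elliptic. Indeed, let $\zeta$ be the $(0,1)$-part of a non-zero real covector, and let $u$ be in the kernel of the symbol. As above, $u_3=0$ and $\zeta\wedge u_1=0$, so $u_1=\zeta\otimes e$ with $e\in V$. The remaining condition is that $u_1$ annihilates the contractions of all $V$-valued $(0,3)$-forms with $\zeta$, and this forces $e=0$.

Now let $E_0$ and $E_1$ be topologically isomorphic. Their twists $V_0$ and $V_1$ are then smoothly isomorphic. Since $X$ is simply connected, nowhere-zero functions have square roots, so we can rescale the isomorphism to respect the identifications of the determinants with $K_X$. Using the same metrics, we obtain two skew forms $b_0,b_1$ on one space with the same symbol. The forms $(1-s)b_0+sb_1$ are given by a path of skew-symmetric elliptic operators, and along such a path the dimension of the kernel is constant modulo $2$ \cite{Ati}. Thus $\alpha(E_0)=\alpha(E_1)$. Finally, $\alpha(\OO_X^2)=2h^0(\theta)+2h^1(\theta)=0$.
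\end{proof}

The next formula extends to $X$ the computation of $\alpha$ from the zero curve of a section, which for $\PP^3$ is also due to Atiyah and Rees.

\begin{proposition}\label{curve}
Let $V$ be a rank-2 bundle with $\det V=K_X$, let $N$ be a line bundle, and put $A=K_X\otimes N^{-1}$. Suppose that a map $A\to V$ vanishes along a smooth curve $C$, with Koszul sequence
\begin{equation}\label{Koszul}
0\to A\to V\to \II_C\otimes N\to0.
\end{equation}
Then $\alpha(V)\equiv h^0(C,N|_C)\pmod 2$.
\end{proposition}
\begin{proof}
Write $M=\II_C\otimes N$. Let $\delta:H^1(M)\to H^2(A)$ be the connecting map of \eqref{Koszul}, and let $\rho:H^1(M)\to H^1(N)$ be the natural map. The long exact sequences of \eqref{Koszul} and of $0\to M\to N\to N|_C\to0$ give, modulo $2$,
\begin{align*}
\alpha(V)&\equiv h^0(A)+h^1(A)+h^0(M)+h^1(M)+\rank\delta,\\
h^0(M)+h^1(M)&\equiv h^0(N)+h^0(N|_C)+\rank\rho.
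\end{align*}
We have $h^i(A)=h^{3-i}(N)$, and $\chi(N)=0$ by \eqref{RR}. It therefore suffices to prove that
\begin{equation}\label{parity}
\rank\delta+\rank\rho\equiv h^1(N).
\end{equation}

Serre duality pairs $H^2(A)$ with $H^1(N)$, and the transpose of $H^2(A)\to H^2(V)$ is, up to sign, the map $H^1(V)\to H^1(N)$. Let $P$ be the image of the latter map. Then $P\subseteq\im\rho$, and $P$ is the annihilator of $\im\delta$. It follows that $\rank\delta=h^1(N)-\dim P$, and that the bilinear form $(x,y)\mapsto\langle\delta x,\rho y\rangle$ on $H^1(M)$ has rank $\rank\rho-\dim P$.

This form is skew. Indeed, the sheaf of smooth functions is flat over $\OO_X$ \cite{Mal}, so we may compute with the Dolbeault complexes of the three sheaves in \eqref{Koszul}. Lift representatives of $x$ and $y$ to $u,v\in A^{0,1}(V)$. Then $\dbar u$ lies in $A^{0,2}(A)$ and represents $\delta x$, and $\langle\delta x,\rho y\rangle=\int_X\dbar u\wedge v$ up to a fixed sign. Now apply \eqref{skew}. A skew form has even rank, so $\rank\rho\equiv\dim P$, which proves \eqref{parity}.
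\end{proof}

\subsection{Stability}

A Hermitian metric $\omega$ on a compact complex threefold is \emph{Gauduchon} if $\partial\dbar\omega^2=0$. Every Hermitian metric is conformal to a Gauduchon metric. The degree of a torsion-free sheaf is the integral against $\omega^2$ of a first Chern form of its determinant. A bundle $E$ is \emph{stable} if
$$\frac{\deg\mathcal S}{\rank\mathcal S}<\frac{\deg E}{\rank E}$$
for all coherent subsheaves $\mathcal S\subset E$ with $0<\rank\mathcal S<\rank E$. We refer to \cite{LT} for these notions.

The degree of an effective divisor $Y$ is $\int_Y\omega^2\geq 0$. If $f:X\to B$ is a torus fibration and $\ell\in\Pic(B)$, then $\deg f^*\ell=\nu\deg\ell$, where $\nu=\int_F\omega^2>0$ for a smooth fibre $F$. This holds because line bundles of degree zero on $B$ are unitary flat.

\section{Special Fibres}\label{Special}

In this section $f:X\to B$ is a torus fibration with non-constant periods, and we use the notation of section \ref{Fibrations}. In any disc we can choose a point $t_0$ at which the derivative $\sigma'=d\sigma_t/dt$ is not a multiple of $\sigma_{t_0}$. Differentiating $\sigma_t\cdot\sigma_t=0$ shows that $\sigma'$ has no $(0,2)$-part on $F_{t_0}$. Therefore
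\begin{equation}\label{derivative}
(\sigma')^{1,1}\neq0 .
\end{equation}

\subsection{Abelian Fibres}

\begin{proposition}\label{abelian}
Every disc contains two distinct points $t,t'$ for which there are ample line bundles $L$ on $F_t$ and $L'$ on $F_{t'}$ with $\chi(L')-\chi(L)=1$.
\end{proposition}
\begin{proof}
The positive real $(1,1)$-classes on $F_{t_0}$ span $H^{1,1}(F_{t_0})$, so by \eqref{derivative} one of them, $\kappa$, has $\kappa\cdot\sigma'\neq0$. The function $t\mapsto\kappa\cdot\sigma_t$ then has a simple zero at $t_0$. Hence there is an open cone $\mathcal C\subset H_\R$ containing $\kappa$ such that, for $\lambda\in\mathcal C$, the function $t\mapsto\lambda\cdot\sigma_t$ has a unique zero $t(\lambda)$ in a fixed small neighbourhood of $t_0$. The point $t(\lambda)$ depends continuously on the ray of $\lambda$.

The class $\lambda$ is of type $(1,1)$ on $F_{t(\lambda)}$. Positivity of the form $u\mapsto\lambda(u,J_tu)$ is an open condition on $(\lambda,t)$, so after shrinking $\mathcal C$ each $\lambda\in\mathcal C$ is positive on $F_{t(\lambda)}$. Every $\lambda\in\mathcal C\cap H$ is thus the first Chern class of an ample line bundle on $F_{t(\lambda)}$, and this bundle has Euler characteristic $\lambda^2/2$.

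Fix $\eta\in\mathcal C\cap H$. The class $\sigma_{t(\eta)}$ is not a multiple of $\eta$, because it has square zero. So there is a primitive $v\in H$ with
$$v\cdot\eta=0,\qquad v\cdot\sigma_{t(\eta)}\neq0 .$$
Since $H$ is even and unimodular, we can choose $\lambda_0\in H$ with $\lambda_0\cdot v=1-v^2/2$. Put $\lambda=\lambda_0+n\eta$ and $\lambda'=\lambda+v$. Then
$$\tfrac12(\lambda')^2-\tfrac12\lambda^2=\lambda\cdot v+\tfrac12v^2=1 .$$
For large $n$ both classes lie in $\mathcal C$, and $t(\lambda)$ tends to $t(\eta)$ as $n\to\infty$. Hence $\lambda'\cdot\sigma_{t(\lambda)}=v\cdot\sigma_{t(\lambda)}\neq0$ for large $n$, which shows that $t(\lambda')\neq t(\lambda)$.
\end{proof}

\subsection{Fibres Containing Elliptic Curves}

\begin{proposition}\label{elliptic}
Let $\theta$ be a square root of $K_X$. Then every disc contains a point $t$ for which there is a holomorphic map from $F_t$ onto an elliptic curve whose fibres are elliptic curves on which $\theta$ is trivial.
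\end{proposition}
\begin{proof}
Let $D$ be the disc. Since $K_X$ is trivial on $f^{-1}(D)$, the restriction of $\theta$ to $f^{-1}(D)$ is the flat bundle defined by a character $\varepsilon:\Lambda=\pi_1(f^{-1}(D))\to\{\pm1\}$. Choose $e_1,e_2\in\ker\varepsilon$ which are linearly independent in $\Lambda/2\Lambda\cong(\Z/2)^4$.

Regard $\sigma_t$ as an alternating form on $\Lambda_\R$. Two independent vectors $u_1,u_2\in\Lambda_\R$ span a $J_t$-complex line if and only if $\sigma_t(u_1,u_2)=0$. By \eqref{derivative} and polarization, there is a vector $u$ with $\sigma'(u,J_{t_0}u)\neq0$. The function $t\mapsto\sigma_t(u,J_{t_0}u)$ thus has a simple zero at $t_0$. Consequently, every pair $(u_1,u_2)$ close enough to $(u,J_{t_0}u)$ spans a $J_t$-complex line for some $t\in D$.

For large $n$ we can choose such a pair with $nu_i\in e_i+2\Lambda$. The plane $\Pi$ which it spans is rational, so $\Pi/(\Pi\cap\Lambda)$ is an elliptic subgroup of $F_t$. The vectors $nu_1,nu_2$ lie in $\ker\varepsilon$. They are independent modulo $2\Lambda$, so they generate a subgroup of odd index in $\Pi\cap\Lambda$. Hence $\varepsilon$ is trivial on $\Pi\cap\Lambda$, and the quotient map by the elliptic subgroup has the required property.
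\end{proof}

\section{Elementary Modifications}\label{Modifications}

Let $\iota:F\to X$ be the inclusion of a smooth fibre, let $L$ be a line bundle on $F$, and let $E$ be a holomorphic vector bundle on $X$. The kernel $E^-$ of a surjection $E\to\iota_*L$ is locally free, and we call it a \emph{lower modification} of $E$ by $L$. The dual $E^+$ of a lower modification of $E^*$ by $L$ is an \emph{upper modification} of $E$ by $L$. The normal bundle of $F$ is trivial, so we have exact sequences
\begin{equation}\label{mods}
0\to E^-\to E\to\iota_*L\to0,\qquad 0\to E\to E^+\to\iota_*L^{-1}\to0 .
\end{equation}
Explicitly, $E^+$ consists of the sections of $E$ with at most a simple pole along $F$ whose polar part lies in the subbundle $L^{-1}\subset E|_F$. On a two-dimensional torus $\chi(L^n)=n^2\chi(L)$ for all $n\in\Z$, so
\begin{equation}\label{chi}
\chi(E^\pm)=\chi(E)\pm\chi(L),\qquad \det E^\pm=\det E\otimes\OO_X(\pm F).
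\end{equation}
A modification does not alter $E$ away from $F$, so modifications along distinct fibres can be made independently.

\subsection{The Third Chern Class}

\begin{proposition}\label{third}
Suppose that $f$ satisfies \eqref{star}. Let $E$ be a holomorphic bundle of rank $r\geq3$, and let $\xi$ be a topological bundle isomorphic to $E$ over the complement of a point. Then there is a bundle $E'$ topologically isomorphic to $\xi$ which is obtained from $E$ by three lower and three upper modifications along distinct smooth fibres. The six line bundles used can be taken to be arbitrarily high powers of six fixed ample line bundles, and any choice of the surjections will do.
\end{proposition}
\begin{proof}
Let $p\in K^0(X)$ be the class of a point in topological $K$-theory. It generates the kernel of restriction to the complement of a point, which is also the last step of the skeletal filtration. The Euler characteristic extends to the index homomorphism $\chi:K^0(X)\to\Z$, and $\chi(p)=1$. By assumption, $[\xi]-[E]=kp$ for some $k\in\Z$.

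Apply Proposition \ref{abelian} to three disjoint discs, exchanging the two line bundles in the second and third. This gives ample line bundles $L_j,L_j'$ for $j=1,2,3$ on six distinct fibres, with
$$\chi(L_1')-\chi(L_1)=1,\qquad \chi(L_2')-\chi(L_2)=\chi(L_3')-\chi(L_3)=-1 .$$
If $L$ is ample on a fibre $F$, then $E|_F\otimes L^n$ and $E^*|_F\otimes L^n$ are globally generated for large $n$. Their rank exceeds $\dim F$, so their general sections vanish nowhere. Thus lower and upper modifications of $E$ by $L^n$ exist for all large $n$.

Choose a large integer $m$ of parity opposite to that of $k$, and set
$$n=\tfrac12(k+m^2-1),\qquad (n_1,n_2,n_3)=(n+1,n,m).$$
Let $E'$ be obtained from $E$ by lower modifications by the $L_j^{n_j}$ and upper modifications by the $(L_j')^{n_j}$. By \eqref{chi},
$$\chi(E')-\chi(E)=(n+1)^2-n^2-m^2=k .$$

All smooth fibres are isotopic in $X$, so \eqref{mods} shows that $[E']-[E]=\iota_!(x)$, where $\iota_!$ is the Gysin map of a single smooth fibre $F$ and $x\in K^0(F)$ has rank zero. Such a class has skeletal filtration at least four, and its leading term is $\iota_*c_1(x)\in H^4(X,\Z)$. This term vanishes by \eqref{star} and Poincar\'e duality. Therefore $[E']-[E]$ is a multiple of $p$, and comparing Euler characteristics gives $[E']=[\xi]$. On a complex of real dimension six, bundles of rank at least three are determined by their classes in $K$-theory, so $E'\cong\xi$.
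\end{proof}

This proves Theorem \ref{general}.

\subsection{Bundles of Rank Two}

In rank two an ample line bundle on a fibre is never a quotient of the trivial bundle, since any two of its sections have a common zero. We use the fibres of Proposition \ref{elliptic} instead.

Let $X$ be a fibred six-sphere. Its base is $\PP^1$, as $X$ is simply connected. Choose two distinct fibres $F_1,F_2$ as in Proposition \ref{elliptic}, with maps $g_j:F_j\to T_j$ to elliptic curves. Let $M_j$ be a line bundle of degree $d_j\geq2$ on $T_j$. It is globally generated, so we can choose sections $a_j,b_j$ with no common zero such that the zeros of $a_j$ are simple. These sections define a surjection $\OO_X^2\to\iota_*g_j^*M_j$.

\begin{proposition}\label{ranktwo}
Let $E$ be the bundle obtained from $\OO_X^2$ by the two lower modifications just described. Then $\alpha(E)\equiv d_1+d_2\pmod 2$. The bundle $E$ is topologically trivial if and only if $d_1+d_2$ is even.
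\end{proposition}
\begin{proof}
The sections of $E$ are the pairs of functions $(x,y)$ such that $x\,g_j^*a_j+y\,g_j^*b_j$ vanishes on $F_j$ for $j=1,2$. Let $C$ be the union of the zero divisors of the $g_j^*a_j$. It consists of $d_1+d_2$ disjoint elliptic curves. As $b_j$ does not vanish at the zeros of $a_j$, the projection $(x,y)\mapsto y$ has image $\II_C$. We obtain the Koszul sequence
$$0\to\OO_X(-F_1-F_2)\to E\to\II_C\to0 .$$
Put $N=\theta\otimes f^*\OO_{\PP^1}(1)$. Since $\det E=\OO_X(-F_1-F_2)=f^*\OO_{\PP^1}(-2)$, the bundle $V=E\otimes N$ has determinant $K_X$, and the twisted sequence has the form \eqref{Koszul}. By the choice of the $g_j$, the bundle $N$ is trivial on every component of $C$. Proposition \ref{curve} now gives $\alpha(E)\equiv d_1+d_2$.

If $d_1+d_2$ is odd, then $E$ is topologically non-trivial by Proposition \ref{invariance}. There is only one non-trivial topological type in rank two, so $\alpha$ takes the value $1$ on all holomorphic bundles of that type. Hence $E$ is topologically trivial when $d_1+d_2$ is even.
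\end{proof}

\subsection{Stability of Modifications}

Let $W$ be a vector space of dimension $r\geq2$. A lower modification of $W\otimes\OO_X$ by $L$ is given by a linear map $W\to H^0(F,L)$, and an upper modification by a linear map $W^*\to H^0(F,L)$.

\begin{definition}
Such a modification is \emph{non-degenerate} if this linear map is injective. We call its image the \emph{linear system} of the modification.
\end{definition}

\begin{proposition}\label{stable}
Suppose that $f$ satisfies \eqref{star}. Let $E$ be obtained from $W\otimes\OO_X$ by $a$ lower and $b$ upper non-degenerate modifications along distinct smooth fibres, where $a+b\geq1$. Then $E$ is stable for every Gauduchon metric.
\end{proposition}
\begin{proof}
Let $\mathcal S\subset E$ be a coherent subsheaf of rank $s$ with $0<s<r$, and let $Y$ be the sum of the fibres carrying upper modifications. Then $\mathcal S(-Y)\subset W\otimes\OO_X$, and the Pl\"ucker coordinates of this inclusion are sections of one line bundle on $X$, not all zero. By \eqref{star}, this line bundle has first Chern class zero on each smooth fibre, and such a line bundle on a torus has at most one section up to scale. The ratios of the Pl\"ucker coordinates are therefore constant on the general fibre, so they are meromorphic functions pulled back from $B$. They define a holomorphic map from $B$ to a Grassmannian. We obtain a subbundle $U\subset W\otimes\OO_B$ of rank $s$ with $\mathcal S\subset f^*U\otimes\OO_X(Y)$. Being a subbundle of a trivial bundle, $U$ has degree at most zero.

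Suppose that $F_t$ carries an upper modification by $L$. The polar part of a section of $\mathcal S$ along $F_t$ lies both in $U_t\otimes\OO_{F_t}$ and in $L^{-1}$. By non-degeneracy, no non-zero element of $W^*$ vanishes on $L^{-1}$. So $L^{-1}$ is not contained in $U_t\otimes\OO_{F_t}$, and the polar part is zero. It follows that $\mathcal S\subset f^*U$.

Suppose that $F_t$ carries a lower modification by $L$. By non-degeneracy the map $U_t\otimes\OO_{F_t}\to L$ is non-zero, and $\mathcal S$ lies in the kernel of $f^*U\to\iota_*L$. Thus $\det\mathcal S\to f^*\det U$ vanishes along $F_t$.

We conclude that $\deg\mathcal S\leq(\deg U-a)\nu\leq-a\nu$. On the other hand, $\deg E=(b-a)\nu$ by \eqref{chi}. Since $s<r$ and $a+b\geq1$,
$$\frac{\deg\mathcal S}{s}\leq-\frac{a\nu}{s}<\frac{(b-a)\nu}{r}=\frac{\deg E}{r}.\qedhere$$
\end{proof}

\begin{lemma}\label{distinct}
Let $E_1$ and $E_2$ be as in Proposition \ref{stable}, constructed with the same fibres, the same line bundles, and the same choices of lower or upper modification. If $E_1\cong E_2$, then their linear systems agree on each fibre.
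\end{lemma}
\begin{proof}
Since $f_*\OO_X=\OO_B$, an isomorphism $E_1\to E_2$ is given away from the modified fibres by a holomorphic $GL(W)$-valued function $g$ on the base. Each line bundle $L$ involved has $h^0(L)\geq2$, so $H^0(L^{-1})=0$. By \eqref{mods}, we have $f_*E_i=W\otimes\OO_B$ near the image of an upper modification, and $f_*E_i^*=W^*\otimes\OO_B$ near the image of a lower one. Hence $g$ and $g^{-1}$ extend holomorphically to $B$, and $g$ is constant. At each modified fibre, $g$ or its inverse transpose identifies the kernels of the two surjections onto $\iota_*L$. It therefore identifies the surjections up to an automorphism of $L$, which is a scalar.
\end{proof}

\section{Applications}\label{Applications}

\subsection{The Existence Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=\rank(\xi)$. If $r=1$, then $\xi$ is trivial and we take $\OO_X$.

Suppose that $r\geq3$. The complement of a point in $X$ is contractible, so Proposition \ref{third} applies to $\xi$ and $E=\OO_X^r$. Take the exponents so large that each of the six line bundles is globally generated and has more than $r$ independent sections. A general $r$-tuple of sections of such a bundle is linearly independent and has no common zero. We can therefore take all six modifications to be non-degenerate.

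If $r=2$, we use Proposition \ref{ranktwo}, with $d_1+d_2$ even or odd according as $\xi$ is trivial or not. These modifications are also non-degenerate, since $a_j$ and $b_j$ are linearly independent.

In both cases we obtain a holomorphic structure on $\xi$, and by Proposition \ref{stable} it is stable for every Gauduchon metric. Now let $L$ be one of the line bundles used, and let its linear system vary in a small open subset of the Grassmannian of $r$-planes in $H^0(L)$. This gives a holomorphic family of stable structures on $\xi$ of dimension $r(h^0(L)-r)$. Its members are pairwise non-isomorphic by Lemma \ref{distinct}, and $h^0(L)$ can be taken as large as we like. By \eqref{chi} all members have the same determinant. Twisting by the inverse of its $r$-th root makes the determinant trivial, and changes neither the topological type nor stability.
\end{proof}

\begin{remark}
On a polarized projective manifold the stable bundles of a fixed topological type form a bounded family \cite{Mar}. On a fibred six-sphere, Theorem \ref{main} shows that their moduli space has unbounded dimension for every topological type of rank at least two.
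\end{remark}

\begin{remark}
The existence of stable structures in rank at least three holds for any torus fibration with non-constant periods and $H^2(X,\Z)=H^4(X,\Z)=0$. Condition \eqref{star} then follows from Poincar\'e duality. By obstruction theory every bundle of rank at least three is trivial over the complement of a point, so Propositions \ref{third} and \ref{stable} apply as above.
\end{remark}

\begin{corollary}
Let $X$ be a fibred six-sphere with any Hermitian metric $\omega$. Then every $SU(r)$-bundle on $X$ with $r\geq2$ carries an irreducible connection whose curvature $R$ is of type $(1,1)$ and satisfies $R\wedge\omega^2=0$.
\end{corollary}
\begin{proof}
The equations are conformally invariant, so we may assume that $\omega$ is Gauduchon. By the theorem of Li and Yau \cite{LY}, a stable bundle on a compact Gauduchon manifold has a Hermitian--Einstein metric. Apply this to a bundle from Theorem \ref{main}. The determinant is trivial, so the Einstein constant is zero and the induced metric on the determinant is constant. The Chern connection is irreducible because stable bundles are simple.
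\end{proof}

\subsection{Principal Bundles and Complex Structures}

\begin{corollary}\label{principal}
Let $X$ be a fibred six-sphere and let $G$ be a complex Lie group. Then every topological principal $G$-bundle on $X$ admits a holomorphic structure.
\end{corollary}
\begin{proof}
As $X$ is simply connected, we may assume that $G$ is connected, and then bundles are classified by $\pi_5(G)$. By the Levi decomposition of the universal cover of $G$, there is a holomorphic homomorphism $S_1\times\dots\times S_n\to G$ inducing an isomorphism on $\pi_5$, with each $S_i$ simple and simply connected. It is therefore enough to treat one such group $S$.

We use the known values of $\pi_5(S)$ \cite{Mim}. It is $\Z$ for $S=SL_r(\C)$ with $r\geq3$. It is $\Z/2$ for $S=Sp_{2r}(\C)$ with $r\geq1$, where the standard inclusion of $SL_2(\C)$ induces an isomorphism. It is zero for all other $S$. Every topological $S$-bundle is thus trivial or induced from an $SL_r(\C)$-bundle with $r\geq2$. Since $\pi_5(SL_r(\C))=\pi_5(GL_r(\C))$, the bundles with trivial determinant in Theorem \ref{main} realize all of these.
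\end{proof}

The automorphism group of a compact complex manifold is a complex Lie group acting holomorphically, by the Bochner--Montgomery theorem. Passing to associated bundles gives the following.

\begin{corollary}\label{total}
Let $Y$ be a compact complex manifold. The total space of any smooth fibre bundle over $S^6$ with fibre $Y$ and structure group $\Aut(Y)$ admits a complex structure. \qed
\end{corollary}

\begin{remark}
An even-dimensional compact connected Lie group has a left-invariant complex structure \cite{Sam}, so Corollary \ref{total} applies to all of its principal bundles over $S^6$. For another example, let $E_k$ be a holomorphic bundle of rank three with $c_3=2k>0$. The complex fivefold $\PP(E_k)$ is simply connected, and its cohomology ring is
$$\Z[x,y]/(x^3-2ky,\ y^2),\qquad \deg x=2,\quad\deg y=6 .$$
These manifolds have the integral homology groups and the rational cohomology ring of $\PP^5$, and no two of them are homotopy equivalent.
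\end{remark}

\subsection{Further Questions}

Our construction needs surfaces in $X$ that carry line bundles with many sections. If $S^6$ has a complex structure with no compact surfaces, the method gives nothing for it. It would be interesting to know whether the non-trivial rank-2 bundle is holomorphic for every complex structure on $S^6$. Propositions \ref{invariance} and \ref{curve} hold in that generality.

For a fibred six-sphere, the next problem is to describe the moduli spaces. All of the bundles constructed here are meromorphically isomorphic to a sum of copies of one line bundle, so they are filtrable. We do not know which topological types contain non-filtrable holomorphic bundles.

\end{document}
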